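# The Graph Complement Conjecture for planar graphs: Six dimensions suffice for faithful orthogonal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Graph Complement Conjecture asserts that the minimum ranks of a graph on $n$ vertices and of its complement sum to at most $n+2$. Its strongest form, $\nu(G)+\nu(\overline G)\ge n-2$, asks for real positive semidefinite matrices with the Strong Arnold Property. The present work proves the strongest form for every planar graph, and for every graph built by clique sums and joins from planar graphs, regular graphs, and graphs of girth at least $11$. It is also proved whenever $\nu(G)\le 3$, and hence for all graphs on at most ten vertices. Every planar graph is shown to be exactly the orthogonality graph of a family of vectors in $\mathbb R^6$, and this dimension is best possible. The conjecture for arbitrary graphs is not settled here.

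## 1. Introduction

Two conjectures on minimum rank emerged from a 2006 workshop at the American Institute of Mathematics; see the survey [8]. The first, the Delta Conjecture, was recently proved by H. Tracy Hall [11] in the strong form $\delta(G)\le\nu(G)$. The second is the Graph Complement Conjecture,
$$\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le n+2 .$$

Barioli et al. [1] formulated versions for positive semidefinite matrices and for Colin de Verdière's parameter $\nu$, and treated joins and $k$-trees. Sinkovic and van der Holst [15] showed that the complement of a graph of treewidth $k$ has minimum semidefinite rank at most $k+2$. Barioli, Fallat, Gupta, and Li [2] proved weaker inequalities in which $n$ is replaced by a constant multiple of $n$. Hall's theorem implies the conjecture for regular graphs. These results do not cover planar graphs, in which both treewidth and maximum degree are unbounded.

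The present work settles the planar case, as part of a larger class closed under clique sums and joins. This falls short of the full conjecture, and unlike Hall's theorem, the main result applies to a restricted class of graphs.

The method separates the Strong Arnold Property from faithfulness. A representation is first constructed that may have many unwanted orthogonalities, but at which the required orthogonalities are infinitesimally independent. Such representations can be read off from colorings and glued along cliques. One additional dimension then removes all the unwanted orthogonalities.

Several ingredients have close precedents.

- The independence condition is the one underlying van der Holst's parameter $\nu^=$ [12].
- Perturbing a transversal intersection is the standard technique of Colin de Verdière [6].
- Gross and Sullivant [10] used acyclic colorings to certify independence in generic matrix completion.
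- The sequential construction in Proposition 4.4 is that of Lovász, Saks, and Schrijver [14]. A bound of the same kind, due to Mitchell, is used in [2].

The work is organized as follows. Section 2 gives definitions and the known theorems that are used. Section 3 states the results. Section 4 develops stress-free representations, and Section 5 applies them to prove the main results. Section 6 discusses the limits of the method and two questions raised in [11]. Appendix A proves, for every graph, a consequence of the conjecture concerning matrix completion.

## 2. Background

### 2.1. Notation and conventions

Graphs are finite, simple, and nonempty, and matrices are real. The number of vertices is $n$, and the minimum and maximum degrees are $\delta$ and $\Delta$. The *degeneracy* of a graph is the largest minimum degree of any of its subgraphs. A graph of degeneracy $D$ has a vertex ordering in which each vertex has at most $D$ earlier neighbors.

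A *clique sum* of $H_1$ and $H_2$ is a union $H_1\cup H_2$ in which the common vertices form a clique, possibly empty, in both graphs. No edges are deleted. The *join* $H_1\vee H_2$ is the disjoint union together with all edges between the two parts.

A proper coloring is *acyclic* if every two color classes induce a forest. The least number of colors in an acyclic coloring of $H$ is $\chi_a(H)$.

### 2.2. Orthogonal representations and rank parameters

An *orthogonal representation* of $G$ in $\mathbb R^d$ assigns a vector $u_v\in\mathbb R^d$ to each vertex, so that distinct nonadjacent vertices receive orthogonal vectors. It is *faithful* if adjacent vertices receive nonorthogonal vectors. Write $R$ for the $d\times n$ matrix with columns $u_v$, so that the Gram matrix is $R^\top R$.

A symmetric matrix $A$ has the *Strong Arnold Property* (SAP) if $X=0$ is the only symmetric matrix satisfying
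$$A\circ X=0,\qquad I\circ X=0,\qquad AX=0,$$
where $\circ$ denotes the entrywise product.

Consider the symmetric matrices whose off-diagonal nonzero entries are exactly the edges of $G$. Their least rank is $\operatorname{mr}(G)$. Restricting to positive semidefinite matrices gives $\operatorname{mr}_+(G)$, and further requiring SAP gives $\operatorname{mr}_\nu(G)=n-\nu(G)$. Thus
$$\operatorname{mr}(G)\le\operatorname{mr}_+(G)\le\operatorname{mr}_\nu(G).$$

### 2.3. Known results

**Theorem 2.1** (Colin de Verdière [6]). *If $F$ is a minor of $G$, then $\nu(F)\le\nu(G)$.*

**Theorem 2.2** (Hall [11]). *Every graph $G$ has a faithful orthogonal representation by nonzero vectors in dimension $n-\delta(G)$ whose Gram matrix has SAP. In particular, $\delta(G)\le\nu(G)$.*

Together these give
$$\nu(G)\ge\delta(F)\qquad\text{for every minor }F\text{ of }G. \tag{2.1}$$

**Theorem 2.3** (Borodin [5]). *Every planar graph has an acyclic coloring with five colors.*

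Let $V_8$ be the Wagner graph, an $8$-cycle with its four long diagonals, and let $C_5\,\square\,K_2$ be the pentagonal prism. Both are cubic.

**Theorem 2.4.** *A graph with none of the minors in the left column is a subgraph of an iterated clique sum of graphs in the right column.*

| Excluded minors | Summands |
|---|---|
| $K_3$ | complete graphs on at most $2$ vertices |
| $K_4$ | complete graphs on at most $3$ vertices |
| $K_5$ and $K_{2,2,2}$ | complete graphs on at most $4$ vertices, $V_8$, and $C_5\,\square\,K_2$ |
| $K_5$ | planar graphs and $V_8$ |
| $K_{3,3}$ | planar graphs and $K_5$ |

The first two rows are classical, and the last two are due to Wagner; see [7, 16]. For the third, see Belk and Connelly [4] or Laurent and Varvitsiotis [13].

## 3. Statements of results

### 3.1. Complement conjectures

**Strong Graph Complement Conjecture** (Barioli et al. [1]). *Every graph $G$ on $n$ vertices satisfies*
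$$\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(\overline G)\le n+2. \tag{3.1}$$

Inequality (3.1) implies the same inequality for $\operatorname{mr}_+$ and for $\operatorname{mr}$. It is symmetric in $G$ and $\overline G$, and is equivalent to $\operatorname{mr}_\nu(\overline G)\le\nu(G)+2$.

### 3.2. Stress-free representations

It is convenient to name the graph whose edges are the required orthogonalities. That graph will be called $H$, so that the vectors form an orthogonal representation of $\overline H$.

**Definition 3.1.** Let $R$ be an orthogonal representation of $\overline H$. A *stress* is a symmetric matrix $X$, with zero diagonal and supported on the edges of $H$, such that $RX=0$. The representation is *stress-free* if all its vectors are nonzero and its only stress is $0$. The least dimension of a stress-free orthogonal representation of $\overline H$ is denoted $\rho(H)$.

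Faithfulness is not required. An orthonormal basis shows that $\rho(H)\le n$. A stress-free representation remains so when zero coordinates are appended, when the vectors are individually rescaled by nonzero factors, or when an orthogonal transformation is applied. By restriction, $\rho$ is monotone under taking subgraphs.

**Observation 3.2.** *A faithful representation has no nonzero stress if and only if its Gram matrix has SAP.*

Indeed, for $A=R^\top R$, the first two equations in SAP say that $X$ is supported on the edges of $H$, and $AX=0$ is equivalent to $RX=0$.

Theorem 2.2, applied to $\overline H$, therefore gives
$$\rho(H)\le\Delta(H)+1. \tag{3.2}$$

### 3.3. Statement of main results

**Theorem 3.3.** *Every graph $H$ satisfies*
$$\operatorname{mr}_\nu(\overline H)\le\rho(H)+1\le\chi_a(H)+1 .$$

Since $\chi_a(H)$ is at most the treewidth of $H$ plus one, this contains the bound of [15].

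**Theorem 3.4** (Six Dimension Theorem). *Let $H$ be planar, or more generally let $H$ have no $K_5$ minor or no $K_{3,3}$ minor. Then there are nonzero vectors $u_v\in\mathbb R^6$, whose Gram matrix has SAP, such that for distinct vertices $v$ and $w$,*
$$u_v\perp u_w\iff vw\in E(H).$$
*There is a planar graph for which $\mathbb R^5$ does not suffice, even without SAP.*

**Theorem 3.5** (Main Theorem). *Inequality (3.1) holds for every graph obtained, by any sequence of clique sums and joins, from graphs of the following kinds:*

1. *graphs with no $K_5$ minor or no $K_{3,3}$ minor, including all planar graphs;*
2. *graphs with $\chi_a\le5$, with $\Delta\le4$, or with degeneracy at most $2$;*
3. *regular graphs;*
4. *graphs of girth at least $11$.*

**Theorem 3.6.** *Inequality (3.1) holds whenever $\nu(G)\le3$ or $\operatorname{mr}_\nu(\overline G)\le6$. In particular, it holds whenever $\Delta(G)\le5$ or $n\le10$.*

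The next example shows that both planar bounds are sharp.

**Example 3.7.** Let $H$ be the octahedron $K_{2,2,2}$, with nonadjacent pairs $\{a_i,b_i\}$ for $i=1,2,3$, together with a pendant vertex $c_i$ attached to each $a_i$. This is a planar graph on nine vertices.

In a faithful orthogonal representation of $\overline H$, all vectors are nonzero. The vector of $c_i$ is orthogonal to that of $a_i$ but not to that of $b_i$, so the vectors of $a_i$ and $b_i$ span a plane. These three planes are mutually orthogonal, which gives $\operatorname{mr}_+(\overline H)\ge6$.

In a positive semidefinite matrix with pattern $H$, the principal submatrix on $c_1,c_2,c_3$ is diagonal and invertible. Its Schur complement has pattern $K_{2,2,2}$, so has rank at least $2$. Thus $\operatorname{mr}_+(H)\ge5$, and
$$\operatorname{mr}_+(H)+\operatorname{mr}_+(\overline H)\ge 11=n+2 .$$

## 4. The stress-free construction

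### 4.1. One more dimension gives faithfulness

**Lemma 4.1** (Lifting Lemma). *If $\rho(H)\le d$, then $\overline H$ has a faithful stress-free orthogonal representation in $\mathbb R^{d+1}$.*

*Proof.* Consider the polynomial map
$$F:(\mathbb R^{d+1})^n\longrightarrow\mathbb R^{E(H)},\qquad F(u)=(u_v^\top u_w)_{vw\in E(H)} .$$
Its zeros are the orthogonal representations of $\overline H$. The gradient of $\sum_{vw\in E(H)}x_{vw}\,u_v^\top u_w$ with respect to $u_v$ is $\sum_w x_{vw}u_w$. Hence the linear dependencies among the rows of the Jacobian of $F$ are exactly the stresses.

Take a stress-free representation in $\mathbb R^d$ and append a zero coordinate to each vector, obtaining a point $u^0$. The Jacobian has full row rank at $u^0$. By the analytic implicit function theorem, $u^0$ has a neighborhood $\mathcal M$ in $F^{-1}(0)$ that is a connected real analytic manifold. After shrinking $\mathcal M$, all its points are stress-free.

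Let $v$ and $w$ be distinct and nonadjacent in $H$. Starting from $u^0$, change the last coordinates of $u_v$ and $u_w$ to $t$. This increases $u_v^\top u_w$ by $t^2$ and changes no other inner product between distinct vertices. For small $t$ the new point therefore lies in $\mathcal M$. It follows that the analytic function $u_v^\top u_w$ is not identically zero on $\mathcal M$.

A finite product of nonzero analytic functions on a connected manifold is nonzero. Some point of $\mathcal M$ therefore has $u_v^\top u_w\ne0$ for all such pairs at once, and this point is the required representation. ∎

### 4.2. Colorings

**Proposition 4.2.** *Every graph $H$ satisfies $\rho(H)\le\chi_a(H)$.*

*Proof.* Let $c$ be an acyclic coloring with colors $1,\dots,d$, and let $u_v$ be the standard basis vector $e_{c(v)}$. The coloring is proper, so this is an orthogonal representation of $\overline H$ by nonzero vectors. A stress $X$ satisfies
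$$\sum_{w:\,c(w)=j}x_{vw}=0\qquad\text{for every vertex }v\text{ and color }j. \tag{4.1}$$

Suppose that $X$ is nonzero on an edge joining colors $i$ and $j$. The edges joining these colors on which $X$ is nonzero form a forest with at least one edge. Let $v$ be a leaf of that forest, say of color $i$. Then the sum in (4.1) has exactly one nonzero term, a contradiction. ∎

Lemma 4.1, Observation 3.2, and Proposition 4.2 prove Theorem 3.3.

### 4.3. Clique sums

**Lemma 4.3** (Gluing Lemma). *If $H$ is a clique sum of $H_1$ and $H_2$, then $\rho(H)=\max\{\rho(H_1),\rho(H_2)\}$.*

*Proof.* Let $d$ be the maximum. Monotonicity gives $\rho(H)\ge d$.

Let $C=\{1,\dots,c\}$ be the common clique, and take stress-free representations of $\overline{H_1}$ and $\overline{H_2}$ in $\mathbb R^d$. In each of them the vectors of $C$ are nonzero and mutually orthogonal. After rescaling and applying orthogonal transformations, both assign $e_i$ to each $i\in C$. They combine to give an orthogonal representation $R$ of $\overline H$.

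Let $X$ be a stress of $R$, and write $X=X_1+X_2$ with $X_i$ symmetric and supported on the edges of $H_i$. At a vertex of $H_1$ outside $C$, the column of $RX_1$ equals that of $RX$ and so vanishes. At a vertex outside $H_1$ it vanishes trivially. Thus $RX_1$ is supported on the columns in $C$. Call this $d\times c$ block $Z$.

The matrix
$$RX_1R^\top=Z\,[\,I_c\ \ 0\,]$$
is symmetric. Hence $Z=\begin{bmatrix}S\\0\end{bmatrix}$ for a symmetric $c\times c$ matrix $S$. Regarding $S$ as an $n\times n$ matrix supported on $C\times C$ gives
$$R(X_1-S)=0 .$$

Because $C$ is a clique, the off-diagonal entries of $X_1-S$ are supported on the edges of $H_1$. For $i\in C$, take the inner product of column $i$ of the last equation with $u_i$. The vector $u_i$ is orthogonal to the vectors of all its neighbors, so the result is $s_{ii}=0$.

Therefore $X_1-S$ is a stress of the first representation, and $X_1=S$. It follows that $X=S+X_2$ is supported on the edges of $H_2$. It is thus a stress of the second representation, so $X=0$. ∎

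### 4.4. Degeneracy

**Proposition 4.4.** *If $H$ has degeneracy at most $D$, where $D\ge1$, then $\rho(H)\le2D$.*

*Proof.* Order the vertices so that each has at most $D$ earlier neighbors. Choose vectors in $\mathbb R^{2D}$ in this order, keeping every set of at most $D$ of them linearly independent.

The next vector must be orthogonal to those of its earlier neighbors, which confines it to a subspace of dimension at least $D$. It must also avoid finitely many subspaces of dimension at most $D-1$. Both requirements can be met.

Suppose that $X$ is a nonzero stress, and let $v$ be the last vertex with a nonzero column in $X$. By symmetry, that column is supported on the earlier neighbors of $v$. It gives a dependency among at most $D$ vectors, a contradiction. ∎

## 5. Minors, joins, and the complement inequality

### 5.1. A property that survives both operations

Put $\nu_0(H)=\nu(H)$ if $H$ has an edge, and $\nu_0(H)=0$ otherwise.

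**Definition 5.1.** A graph $H$ is *tame* if $\rho(H)\le\nu_0(H)+1$.

By Theorem 3.3, a tame graph satisfies $\operatorname{mr}_\nu(\overline H)\le\nu(H)+2$, which is (3.1). Edgeless graphs have $\rho=1$ and are tame.

**Lemma 5.2.** *Every graph $H$ has a faithful orthogonal representation by nonzero vectors in dimension $n-\nu_0(H)$ whose Gram matrix has SAP.*

*Proof.* If $H$ is edgeless, use an orthonormal basis.

Suppose that $\nu(H)\ge2$, and let $A$ attain it. If $a_{vv}=0$, then row $v$ of $A$ is zero. There is a nonzero null vector $z$ with $z_v=0$, and $X=e_vz^\top+ze_v^\top$ violates SAP. So the diagonal of $A$ is positive, as required.

In the remaining case, $H$ has an edge and $\nu(H)=1$. Take the Laplacian on one component that has an edge, and the Laplacian plus the identity on every other component. This matrix has positive diagonal and nullity one. It has SAP, because a symmetric $X$ with $AX=0$ is a multiple of $zz^\top$ for a null vector $z$, and so vanishes if its diagonal does. ∎

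**Proposition 5.3.** *Clique sums and joins of tame graphs are tame.*

*Proof.* For clique sums, combine Lemma 4.3 with the monotonicity of $\nu_0$ under subgraphs.

Let $H=H_1\vee H_2$, where $H_i$ has $n_i$ vertices. Take a stress-free representation of $\overline{H_2}$, and assign to each vertex of $H_1$ its own new standard basis vector. The new coordinates of the equation $RX=0$ say that the rows of $X$ indexed by $H_1$ vanish. Thus a stress is supported on $H_2$, and is zero. Exchanging the roles of the two graphs gives
$$\rho(H)\le\min\{n_1+\rho(H_2),\ n_2+\rho(H_1)\}. \tag{5.1}$$

Next, place the representations of $H_1$ and $H_2$ given by Lemma 5.2 in a common space of dimension $\max_i\,(n_i-\nu_0(H_i))$. After a generic orthogonal transformation of one of them, no vector of one is orthogonal to a vector of the other. The result is a faithful orthogonal representation of $H$. Since $\overline H$ is the disjoint union of $\overline{H_1}$ and $\overline{H_2}$, any stress splits into stresses of the two parts and vanishes. Hence
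$$\nu(H)\ge\min\{n_1+\nu_0(H_2),\ n_2+\nu_0(H_1)\}. \tag{5.2}$$
Inequalities (5.1) and (5.2) show that $H$ is tame. ∎

### 5.2. Small nullity

**Proposition 5.4.** *If $\nu(H)\le3$ or $\rho(H)\le5$, then $H$ is tame.*

*Proof.* Assume that $H$ has an edge, so that $\nu_0(H)=\nu(H)\ge1$. The first three cases below use (2.1), Theorem 2.4, and Lemma 4.3.

- If $\nu(H)=1$, then $H$ has no $K_3$ minor, so $\rho(H)\le2$.
- If $\nu(H)=2$, then $H$ has no $K_4$ minor, so $\rho(H)\le3$.
- If $\nu(H)=3$, then $H$ has neither $K_5$ nor $K_{2,2,2}$ as a minor, because both have minimum degree $4$. The corresponding summands in Theorem 2.4 all have maximum degree at most $3$. By (3.2) each has $\rho\le4$, so $\rho(H)\le4$.
- If $\nu(H)\ge4$, then the hypothesis gives $\rho(H)\le5\le\nu(H)+1$. ∎

### 5.3. Large girth

The contraction in the next proof is a standard argument of Mader; see [7].

**Proposition 5.5.** *Every graph $H$ of girth at least $11$ is tame.*

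*Proof.* Let $D$ be the degeneracy of $H$. If $D\le2$, apply Propositions 4.4 and 5.4. Otherwise, let $F$ be a subgraph of minimum degree $D\ge3$.

Choose a maximal set of centers in $F$ at pairwise distance at least $3$. Every vertex of $F$ is within distance $2$ of a center. Breadth-first search from the centers partitions $V(F)$ into trees of radius at most $2$. Each tree contains the whole neighborhood of its center, so has at least $D+1$ vertices.

By the girth condition, each tree is induced. Two trees are joined by at most one edge, since two such edges would give a cycle of length at most $10$. The number of edges of $F$ leaving a tree $T$ is at least
$$D|T|-2(|T|-1)\ \ge\ (D-2)(D+1)+2\ =\ D(D-1)\ \ge\ 2D .$$
Contracting the trees therefore gives a minor of minimum degree at least $2D$. By Proposition 4.4 and (2.1), $\rho(H)\le2D\le\nu(H)$. ∎

### 5.4. Proof of main results

*Proof of Theorem 3.4.* Planar graphs have $\rho\le5$ by Theorem 2.3 and Proposition 4.2. The graphs $V_8$ and $K_5$ have $\rho\le5$ by (3.2). Theorem 2.4 and Lemma 4.3 now give $\rho(H)\le5$ for every graph in the statement. Lemma 4.1 supplies the vectors, and Example 3.7 shows that the dimension cannot be lowered. ∎

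*Proof of Theorem 3.5.* Graphs of the first kind have $\rho\le5$, as just shown. So do graphs of the second kind, by Proposition 4.2, inequality (3.2), and Proposition 4.4 respectively. All of these are tame by Proposition 5.4.

A regular graph with an edge is tame because
$$\rho(H)\le\Delta(H)+1=\delta(H)+1\le\nu(H)+1 .$$
Graphs of the fourth kind are tame by Proposition 5.5. By Proposition 5.3, every graph in the statement is tame, and so satisfies (3.1). ∎

*Proof of Theorem 3.6.* If $\nu(G)\le3$, then $G$ is tame. If $\nu(G)\ge4$ and $\operatorname{mr}_\nu(\overline G)\le6$, then $\operatorname{mr}_\nu(\overline G)\le\nu(G)+2$. This proves the first assertion.

If $\Delta(G)\le5$, then Theorem 2.2 gives $\operatorname{mr}_\nu(\overline G)\le6$. Finally, a counterexample must have $\nu(G)\ge4$ and $\nu(\overline G)\ge4$, while $\nu(G)+\nu(\overline G)\le n-3$. This forces $n\ge11$. ∎

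## 6. Generalizations and concluding remarks

### 6.1. What remains open

The Strong Graph Complement Conjecture would follow if every graph were tame. By Proposition 5.3, a smallest graph that is not tame has no clique separator and has a connected complement. By Proposition 5.4, it has $\nu\ge4$ and $\rho\ge6$. The proof of that proposition relies on a structure theorem for each value $\nu\le3$, and no substitute is offered here for larger values.

### 6.2. Upper-zero generic matrices

Hall [11] calls a symmetric matrix *upper-zero generic* if its diagonal entries are nonzero and, in each column, the zeros above the diagonal index independent rows. He writes $\mathrm M_+^u(G)$ for the largest nullity of a positive semidefinite matrix with pattern $G$ that has this property in some vertex order. He raises the questions of whether $\mathrm M_+^u$ is minor monotone and how far below $\nu$ it can lie.

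In such a matrix, the vectors of the nonneighbors of the last vertex are independent, and they are orthogonal to its nonzero vector. Hence $\mathrm M_+^u(G)\le\Delta(G)$. Combined with Hall's bound $\delta(G)\le\mathrm M_+^u(G)$, this shows that $\mathrm M_+^u(G)=k$ for every $k$-regular graph.

The Petersen graph thus has $\mathrm M_+^u=3$, while its minor $K_5$ has $\mathrm M_+^u=4$. So the parameter is not minor monotone.

The gap to $\nu$ can be linear in $n$. Replace each vertex of $C_5$ by $2m$ independent copies, obtaining a $4m$-regular graph on $n=10m$ vertices. Contract a perfect matching with $m$ edges between each pair of consecutive parts. The result is $K_{5m}$, so
$$\nu-\mathrm M_+^u\ge n/10-1 .$$
For comparisons among related parameters, see [3].

## Appendix A. A complement inequality for completions

Let $w(H)$ be the least $d$ such that every assignment of real numbers to the edges of $H$ extends to a positive semidefinite matrix of rank at most $d$. The diagonal entries are free.

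At a faithful representation of $\overline H$ with SAP, the map sending the vectors to their inner products along the edges of $H$ has value zero and surjective derivative. Its image is therefore a cone containing a neighborhood of zero, and so is all of $\mathbb R^{E(H)}$. This gives $w(H)\le\operatorname{mr}_\nu(\overline H)$. The Strong Graph Complement Conjecture would thus imply $w(H)+w(\overline H)\le n+2$. That consequence holds for every graph, in a slightly stronger form, by semidefinite complementarity as in [9].

**Theorem A.1.** *Every graph $H$ on $n$ vertices satisfies $w(H)+w(\overline H)\le n$.*

*Proof.* Choose assignments on $H$ and on $\overline H$ that require ranks $w(H)$ and $w(\overline H)$. Extend them by zeros to symmetric matrices $C$ and $C'$, and choose $t$ so that $C+tI$ is positive definite.

Minimize $\operatorname{tr}(C'P)$ over the positive semidefinite matrices $P$ that agree with $C+tI$ on the diagonal and on the edges of $H$. The feasible set is compact and contains a positive definite matrix. By strong duality, there are an optimal $P$ and a positive semidefinite matrix $Q=C'+\Lambda$ with $PQ=0$, where $\Lambda$ is supported on the diagonal and the edges of $H$.

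Now $P$ extends the first assignment and $Q$ extends the second. Hence
$$w(H)+w(\overline H)\le\operatorname{rank}P+\operatorname{rank}Q\le n .\qquad∎$$
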